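# Model sets and almost automorphy in arbitrary locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aujogue proved that a repetitive Meyer set in an abelian group is a model set if and only if its hull is almost automorphic. We characterise generic model sets in every locally compact second countable group by an almost automorphy condition on the set itself. Up to a finite motif, no Meyer, finite local complexity or repetitivity hypothesis is needed. We also prove the conjugacy-invariant form of Aujogue's theorem, and of the Baake–Lenz–Moody theorem, for a class containing all connected nilpotent and semisimple Lie groups. In the group Sol no conjugacy-invariant characterisation exists.

## 1. Introduction

### 1.1 Definitions

Throughout, $G$ is a locally compact second countable (lcsc) group and $I$ is a finite set of colours. A subset of $G$ is *locally finite* if it meets each compact set in a finite set.

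A **pattern** is a family $\Lambda=(\Lambda_i)_{i\in I}$ of subsets of $G$ whose support $P=P(\Lambda)=\bigcup_i\Lambda_i$ is locally finite and satisfies $PC=G$ for some compact $C$. We view $\Lambda$ as a subset of $G\times I$, with $G$ acting by left translation. Put $D=D(\Lambda)=P^{-1}P$. The pattern has *finite local complexity* (FLC) if $D$ is locally finite.

The **hull** $X(\Lambda)$ is the closure of $G\Lambda$ in the Chabauty–Fell topology. It is a compact metrisable $G$-space. In this topology, $x_n\to x$ means that every point of $x$ is a limit of points of $x_n$, and every accumulation point of a sequence of points of $x_n$ lies in $x$. Under FLC it is the usual local topology. A pattern is *repetitive* if it has FLC and a minimal hull.

A **scheme** consists of an lcsc group $H$, a countable subgroup $\Gamma\le G$, and a homomorphism $\tau:\Gamma\to H$ with dense image whose graph $\Sigma$ is discrete and cocompact in $G\times H$. A **generic window** is a compact, possibly empty, set $W\subset H$ that is the closure of its interior and satisfies $\partial W\cap\tau(\Gamma)=\emptyset$. A pattern $\Lambda$ is:

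* a **generic model set** if $\Lambda_i=g\,\tau^{-1}(W_i)$ for some scheme, some $g\in G$ and generic windows $W_i$. It is *regular* if the windows can be chosen with Haar-null boundaries;
* a **generic model set with motif** if $\Lambda_i=g\bigcup_{t\in F}\tau^{-1}(W_{t,i})\,t$, with $F\subset G$ finite and generic windows $W_{t,i}$;
* a **repetitive (regular) model set** if it lies in the hull of a generic (regular) model set, as in [A1, A2];
* a **Meyer set** if $P\subset g\,\tau^{-1}(W)$ for some scheme, some $g$ and some compact $W$ (cf. [BH]).

A **cut-and-project flow** is a $G$-space $Y=K\backslash\widetilde Y$, where $\widetilde Y=(G\times H)/\Sigma$ comes from a scheme and $K\le H$ is compact. It carries the image of the Haar probability measure of $\widetilde Y$. For abelian $G$ it is the usual parameter torus. A factor map onto $Y$ is *almost one-to-one* if some fibre is a singleton, and *a.e. one-to-one* if almost every fibre is.

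### 1.2 Previous results

For abelian $G$, Baake, Lenz and Moody [BLM] and Lee and Moody [LM] characterised regular model sets among Meyer sets by an a.e. one-to-one map onto a group rotation. Aujogue [A1] removed regularity: a repetitive Meyer multiple set in $\mathbb R^d$ is a model set if and only if its hull is almost automorphic. In [A2] he proved this for point sets in all lcsc abelian groups, using Schlottmann's intrinsic return-time criterion [S1]. The refinements in [A3, AC, LRS] also concern abelian groups. Kellendonk and Sadun [KS] showed that the Meyer hypothesis cannot be dropped from Aujogue's theorem.

For discrete groups the corresponding statement is essentially Veech's structure theorem [V]; see also [Dr]. For general $G$, Björklund, Hartnick and Pogorzelski [BHP] proved the direct implication by parametrising the hull of a regular model set. I know of no earlier converse for groups that are neither abelian nor discrete.

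Equicontinuous factors cannot give such a converse. A uniform lattice in $\mathrm{PSL}_2(\mathbb R)$ is a model set, but its hull has no nontrivial equicontinuous factor.

### 1.3 New results

Subsets of $G\times I$ converge *pointwise* if their indicator functions do. On the hull of an FLC pattern this is the "combinatoric" convergence of [A1]. Consider two conditions on a pattern $\Lambda$.

> **(B)** If $g_n\Lambda\to\Lambda'\neq\emptyset$ pointwise, then $g_n^{-1}\Lambda'\to\Lambda$ pointwise.
>
> **(M)** The set $D^2=P^{-1}PP^{-1}P$ is locally finite.

Condition (B) is Bochner's almost automorphy condition with the empty limit excluded. Both conditions are invariant under translation. Every Meyer set satisfies (M), since $\tau^{-1}$ of a compact set is locally finite.

**Theorem A.** *Let $\Lambda$ be a pattern in any lcsc group $G$.*

1. *$\Lambda$ is a generic model set with motif if and only if it satisfies (B).*
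2. *$\Lambda$ is a generic model set if and only if it satisfies (B) and (M).*
3. *If $G$ is abelian, $\Lambda$ is a generic model set if and only if it satisfies (B).*

*In particular, in every lcsc group, a repetitive Meyer set is a repetitive model set if and only if some element of its hull satisfies (B).*

The motif in part 1 is necessary. Let $\Gamma$ be a uniform lattice in $\mathrm{PSL}_2(\mathbb R)$ and let $t$ lie outside its commensurator. Then $\Gamma\cup\Gamma t$ satisfies (B). It fails (M), because $\Gamma t^{-1}\Gamma t$ contains infinitely many cosets $\Gamma s$.

We next ask when the abstract $G$-space $X(\Lambda)$ detects model sets. A group is *SIN* if its identity has a basis of conjugation-invariant neighbourhoods. We say $G$ is of **type (U)** if it is a Lie group with finitely many components and $G=CG^u$ for some compact $C$, where $G^u$ is the subgroup generated by the Ad-unipotent elements. Type (U) includes all connected nilpotent and all connected semisimple Lie groups, as well as $\mathrm{GL}_d(\mathbb R)$, $\mathrm{SL}_d(\mathbb R)\ltimes\mathbb R^d$ and $\mathrm{Isom}(\mathbb R^d)$.

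**Theorem B.** *Let $\Lambda$ be a repetitive Meyer set in $G$.*

1. *If $G$ is SIN or of type (U), then $\Lambda$ is a repetitive model set if and only if $X(\Lambda)$ is an almost one-to-one extension of a cut-and-project flow.*
2. *If $G$ is of type (U), then $\Lambda$ is a repetitive regular model set if and only if $X(\Lambda)$ is an a.e. one-to-one extension of a cut-and-project flow.*

Some hypothesis on $G$ is necessary.

**Theorem C.** *A uniform lattice of $\mathrm{Sol}$ contains two one-coloured repetitive Meyer sets with topologically conjugate hulls, such that one is a generic regular model set and the other is not a repetitive model set.*

**Corollary D.** *Among simply connected Lie groups of dimension at most three, $\mathrm{Sol}$ is the only one for which the equivalence in Theorem B(1) fails.*

I do not determine all groups for which that equivalence holds.

## 2. Almost automorphy on locally compact spaces

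In this section a group $\Delta$ acts by homeomorphisms on a locally compact, zero-dimensional metric space $Z$. We fix an **almost automorphic point** $x$. This means that $\Delta x$ is dense and that $g_nx\to y\in Z$ implies $g_n^{-1}y\to x$. In particular, $\Delta V=Z$ for every neighbourhood $V$ of $x$. Put
$$\mathrm{St}(V)=\bigcup\{gV: g\in\Delta,\ gV\cap V\ne\emptyset\}.$$

The first lemma adapts an idea of Veech [V] to noncompact spaces.

**Lemma 1.** *Every neighbourhood $U$ of $x$ contains $\mathrm{St}(V)$ for some compact open neighbourhood $V$ of $x$.*

*Proof.* We may assume $U$ is compact and open. We first find a compact open $V\ni x$ such that
$$ax\in V\ \Longrightarrow\ a^{-1}V\subset U.\tag{1}$$
Suppose there is none. By density of the orbit, every compact open $V\ni x$ then admits $a,b$ with $ax,bx\in V$ and $bx\notin aU$.

Start with $p_0=e$ and any such $V_1$. Given $V_k$, choose $a_k,b_k$ as above and put $p_k=p_{k-1}b_k$. Then choose a compact open $V_{k+1}\ni x$ with
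$$b_kV_{k+1}\subset V_k\setminus a_kU,\qquad \operatorname{diam}(p_kV_{k+1})<1/k.$$
The compact sets $p_{k-1}V_k$ decrease to a point $y$. Put $g_k=p_{k-1}a_k$. Then $g_kx\in p_{k-1}V_k$, so $g_kx\to y$. But $g_k^{-1}y$ lies in $a_k^{-1}b_kV_{k+1}$, which misses $U$. This contradiction proves (1).

Now choose $V'$ satisfying (1) for $U$, and $V$ satisfying (1) for $V'$. Suppose $gV\cap V\neq\emptyset$. By density there is $b$ with $bx\in V$ and $ax\in V$, where $a=gb$. Then $b^{-1}V\subset V'$ and $a^{-1}x\in V'$. The latter gives $aV'\subset U$. Hence $gV=ab^{-1}V\subset U$. ∎

**Proposition 2.** *Let $V\ni x$ be compact and open, with $\mathrm{St}(V)$ relatively compact. Let $\Gamma$ be generated by $\{g:gV\cap V\neq\emptyset\}$. There are an lcsc group $H$ and a homomorphism $\tau:\Gamma\to H$ with dense image such that, for every compact open $O\subset Z$:*

* *(a) $\{g\in\Delta:g^{-1}x\in O\}$ lies in finitely many cosets $\Gamma t$;*
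* *(b) $\{\gamma\in\Gamma:\gamma^{-1}x\in O\}=\tau^{-1}(W_O)$ for a generic window $W_O$.*

*Proof.* Put $Z_0=\Gamma V$. If $gZ_0$ meets $Z_0$, then $g\in\Gamma$. So the distinct translates of $Z_0$ partition $Z$ into clopen sets, and $\Gamma x$ is dense in $Z_0$. Covering $O$ by finitely many sets $t^{-1}Z_0$ gives (a).

*Step 1: an invariant pseudometric.* By Lemma 1, choose a basis $V_1,V_2,\dots$ of open neighbourhoods of $x$ with $\mathrm{St}(V_{n+1})\subset V_n$. Put $R_0=Z\times Z$ and $R_n=\bigcup_g gV_n\times gV_n$. These relations are open, symmetric, reflexive and invariant, and $R_{n+1}\circ R_{n+1}\circ R_{n+1}\subset R_n$.

The metrisation lemma [Ke, Lemma 6.12] gives a pseudometric $\rho_0$ with $R_n\subset\{\rho_0<2^{-n}\}\subset R_{n-1}$ for $n\ge1$. Put
$$\rho(z,z')=\sup_{g\in\Delta}\min\{1,\rho_0(gz,gz')\}.$$
This pseudometric is invariant. It is continuous because $\rho\le2^{-n}$ on $R_n$. Its balls about $x$ form a neighbourhood basis, because $(x,z)\in R_{n+1}$ implies $z\in V_n$.

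*Step 2: a proper pseudometric.* Call two points *adjacent* if they lie in a common translate of $V$. Choose $r>0$ with $B_\rho(x,2r)\subset V$. By invariance and density of the orbit, any two points at $\rho$-distance less than $r$ are adjacent.

Any $z,z'\in Z_0$ are joined by a finite chain of successively adjacent points of $Z_0$. Let $d(z,z')$ be the infimum of the $\rho$-lengths of such chains. Then $d$ is a $\Gamma$-invariant pseudometric on $Z_0$. We have $d\ge\rho$, with equality when $\rho<r$, so $d$ is continuous.

If two consecutive steps of a chain have total length less than $r$, the middle point can be deleted. Hence $d(x,z)<R$ implies that $z$ is reached from $x$ in at most $2R/r+1$ steps. The points adjacent to a relatively compact set form a relatively compact set, since those adjacent to $gV$ lie in $g\,\mathrm{St}(V)$. Therefore closed $d$-balls are compact.

*Step 3: the group and the windows.* Let $\Pi:Z_0\to M$ be the metric quotient by $d$, and put $m=\Pi(x)$. Closed balls in $M$ are compact. The map $\Pi$ is continuous and proper, hence closed. Moreover $\Pi^{-1}(\gamma m)=\{\gamma x\}$ for $\gamma\in\Gamma$.

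By Arzelà–Ascoli, $\mathrm{Isom}(M)$ is an lcsc group acting properly on $M$. Let $\tau:\Gamma\to\mathrm{Isom}(M)$ be the induced action and put $H=\overline{\tau(\Gamma)}$. Define
$$E=\{h\in H:h^{-1}m\in\Pi(O\cap Z_0)\},\qquad E'=\{h\in H:h^{-1}m\notin\Pi(Z_0\setminus O)\}.$$
Then $E$ is compact, $E'$ is open, and $E'\subset E$. The fibres over $\Gamma m$ are singletons, so
$$\tau(\gamma)\in E\iff\gamma^{-1}x\in O\iff\tau(\gamma)\in E'.$$
The set $W_O=\overline{E'}$ has boundary in $E\setminus E'$, and so satisfies (b). ∎

## 3. Proof of Theorem A

### Model sets with motif satisfy (B)

We may assume $\Lambda_i=\bigcup_{t\in F}\tau^{-1}(W_{t,i})t$. Fix $(s,i)\in G\times I$. For $\gamma\in\Gamma$, we have $\gamma s\in\tau^{-1}(W_{t,i})t$ exactly when $st^{-1}\in\Gamma$ and $\tau(\gamma)\tau(st^{-1})\in W_{t,i}$. By genericity there is a neighbourhood $N$ of $e$ in $H$ such that
$$\gamma s\in\Lambda_i\iff s\in\Lambda_i\qquad\text{for all }\gamma\in\tau^{-1}(N).\tag{2}$$

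Let $g_n\Lambda\to\Lambda'\ne\emptyset$ pointwise, and let $q$ lie in the support of $\Lambda'$. For large $n$ we have $q=g_n\lambda_nt_n$, with $t_n\in F$ and $\tau(\lambda_n)$ in a fixed compact set. It suffices to prove the conclusion of (B) along a subsequence of any given subsequence. So assume that $t_n$ is constant and $\tau(\lambda_n)$ converges.

Then $g_m^{-1}g_n=\lambda_m\lambda_n^{-1}\in\tau^{-1}(N)$ for large $m,n$. Also, $s\in g_n^{-1}\Lambda'_i$ if and only if $g_m^{-1}g_ns\in\Lambda_i$ for all large $m$. By (2), for large $n$ this is equivalent to $s\in\Lambda_i$. This proves (B).

### Condition (B) produces a scheme

Translate so that $e\in P$, and let $\Delta$ be the countable group generated by $P$. Let $Z$ be the closure of $\Delta\Lambda$ in $\{0,1\}^{\Delta\times I}$, with the empty set removed. By (B), $\Lambda$ is an almost automorphic point of $Z$. The sets
$$O_{t,i}=\{z\in Z:(t,i)\in z\},\qquad \Xi=\bigcup_iO_{e,i}$$
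are compact and open, and $P=\{g\in\Delta:g^{-1}\Lambda\in\Xi\}$.

Take any $V$ as in Proposition 2; one exists by Lemma 1. We obtain $\Gamma$, $H$, $\tau$ and a finite $F\subset\Delta$ with $P\subset\Gamma F$. Since $\gamma t\in\Lambda_i$ is equivalent to $\gamma^{-1}\Lambda\in O_{t,i}$, the generic windows $W_{t,i}=W_{O_{t,i}}$ satisfy
$$\Lambda_i=\bigcup_{t\in F}\tau^{-1}(W_{t,i})\,t.\tag{3}$$

The graph $\Sigma$ of $\tau$ is discrete. Indeed, $W_\Xi$ is a neighbourhood of $e$, and $\tau^{-1}(W_\Xi)=\Gamma\cap P$ is locally finite.

To see that $\Sigma$ is cocompact, let $W$ be the union of the windows in (3), so that $G=\tau^{-1}(W)FC$. Given $(g,h)\in G\times H$, choose $\gamma\in\Gamma$ with $\tau(\gamma)^{-1}h\in W_\Xi$. Then choose $\lambda\in\tau^{-1}(W)$ with $\gamma^{-1}g\in\lambda FC$. We get
$$(\gamma\lambda,\tau(\gamma\lambda))^{-1}(g,h)\in FC\times W^{-1}W_\Xi,$$
which is a fixed compact set. This proves part 1.

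### Removing the motif

Assume (M) as well. We claim that $V=\Xi$ is an admissible choice above.

If $g\Xi$ meets $\Xi$, the intersection contains a point of $\Delta\Lambda$, and this gives $g\in D$. Hence every point of $\Delta\Lambda$ in $\mathrm{St}(\Xi)$ has support in $DP^{-1}P=D^2$. Its support also meets $C^{-1}$, because $PC=G$. So it lies in one of the finitely many sets $O_{t,i}$ with $t\in D^2\cap C^{-1}$. Such points are dense in the open set $\mathrm{St}(\Xi)$, which is therefore relatively compact. This proves the claim.

Every $p\in P$ satisfies $\Lambda\in p\Xi\cap\Xi$. So the choice $V=\Xi$ gives $\Gamma=\Delta$, and we may take $F=\{e\}$ in (3). Conversely, generic model sets satisfy (B) and (M). This proves part 2.

If $G$ is abelian and (B) holds, then (3) gives
$$D^2\subset\tau^{-1}\big((W^{-1}W)^2\big)(F^{-1}F)^2.$$
So (M) is automatic, and part 3 follows. The last assertion of Theorem A follows from part 2 and Lemma 3(a),(d) below. ∎

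## 4. Hulls and their parametrisation

**Lemma 3.** *Let $\Lambda$ be an FLC pattern with hull $X$.*

* *(a) Every $x\in X$ is a pattern with $D(x)\subset D$.*
* *(b) Pointwise convergence of a sequence in $X$ to a nonempty limit implies convergence in $X$. Every $x\in X$ is a pointwise limit of translates of $\Lambda$.*
* *(c) Assume (M) and let $x\in X$. If $a_nx\to x'\ne\emptyset$ pointwise and $a_n^{-1}x'\to x$ in $X$, then $a_n^{-1}x'\to x$ pointwise.*
* *(d) If $\Lambda$ satisfies (B), then $X$ is minimal.*

*Proof.* The conditions $D(x)\subset D$ and $P(x)C=G$ are closed and invariant, which gives (a). In particular, $P(x)\subset qD$ whenever $q\in P(x)$.

The two notions of convergence agree for sets supported in a fixed locally finite set. If a pointwise limit has $q$ in its support, the sequence is eventually supported in $qD$. This gives the first half of (b). For the second, let $g_n\Lambda\to x$ in $X$, and choose $q_n\in g_nP$ with $q_n\to q\in P(x)$. The translates $qq_n^{-1}g_n\Lambda$ tend to $x$ and are supported in $qD$.

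For (c), take $q\in P(x')$ and $q_0\in P(x)$. For large $n$ we have $a_n^{-1}q\in P(x)$, so $P(a_n^{-1}x')\subset q_0D^2$. This set is locally finite.

For (d), part (b) and (B) show that every orbit closure in $X$ contains $\Lambda$. ∎

If $G$ is abelian and the hull of a Meyer set is almost automorphic, it has a point $x$ for which $a_nx\to x'$ implies $a_n^{-1}x'\to x$. By (b) and (c), $x$ satisfies (B). Thus Theorem A recovers the converse implications of [A1] and [A2].

We need two standard facts about cut-and-project flows.

* *They are minimal.* The orbit of $(g,h)\Sigma$ is the image of the dense set $G\times h\tau(\Gamma)$.
* *They are uniquely ergodic* (cf. [BHP]). An invariant measure lifts to a Radon measure on $G\times H$ that is left $G$-invariant and right $\Sigma$-invariant. It has the form $m_G\otimes\nu$, with $m_G$ Haar. Since $G\times H$ has a lattice, $G$ is unimodular. So $\nu$ is right $\tau(\Gamma)$-invariant, hence Haar.

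The next lemma is a version of the parametrisation in [S2, BHP] that applies to all repetitive Meyer sets. We regard a coset $y\in\widetilde Y$ as a subset of $G\times H$. The left actions of $G$ and $H$ on $\widetilde Y$ commute.

**Lemma 4.** *Let $\Lambda$ be repetitive, with hull $X$, and suppose $P\subset\tau^{-1}(W)$ with $W$ compact. Put*
$$E_i=\overline{\tau(\Lambda_i)},\qquad K=\{h\in H:hE_i=E_i\text{ for all }i\},$$
$$\Lambda^+(y)=\{(q,i):(q,w)\in y\text{ for some }w\in E_i\}.$$

* *(a) $K$ is compact, and there is a factor map $\beta:X\to K\backslash\widetilde Y$ such that $\beta(x)=Ky$ if and only if $x\subset\Lambda^+(y)$.*
* *(b) Suppose $\Lambda_i=\tau^{-1}(W_i)$ with generic windows. Then $\beta$ is almost one-to-one. It is a.e. one-to-one if and only if all $\partial W_i$ are Haar-null.*

*Proof.* (a) The set $\{h:hE_i\subset E_i\text{ for all }i\}$ is a compact subsemigroup of $H$, hence a group. It therefore equals $K$.

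The relation $\mathcal R=\{(x,y):x\subset\Lambda^+(y)\}$ is $G$-invariant, and is $K$-invariant in $y$. It is closed because the $E_i$ are compact. It contains $(\Lambda,\Sigma)$, so it projects onto $X$. Note also that $(\Lambda,h\Sigma)\in\mathcal R$ if and only if $h\in K$.

Suppose $(x,y),(x,y')\in\mathcal R$. The cosets $y,y'$ contain points with the same $G$-coordinate, so $y'=ky$ for some $k\in H$. By minimality and compactness, choose $g_n$ with $g_nx\to\Lambda$ and $g_ny\to y_1$. Then $(\Lambda,y_1)$ and $(\Lambda,ky_1)$ lie in $\mathcal R$. Comparing with $(\Lambda,\Sigma)$ gives $y_1=h\Sigma$ for some $h\in H$. Hence $h,kh\in K$, and so $k\in K$.

Thus $\mathcal R$ defines an equivariant map $\beta$ with closed graph. It is continuous by compactness and onto by minimality.

(b) Here $E_i=W_i$. Define $\Lambda^-(y)$ like $\Lambda^+(y)$, using the interiors of the $W_i$. The relation $\Lambda^-(y)\subset x\subset\Lambda^+(y)$ is closed, has the same invariance as $\mathcal R$, and contains $(\Lambda,\Sigma)$. It therefore holds whenever $\beta(x)=Ky$. So the fibre over $Ky$ is a singleton if $y$ misses $G\times\bigcup_i\partial W_i$. This applies to $y=\Sigma$.

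Otherwise $y=(q,w)\Sigma$ with $w\in\partial W_i$ for some $i$. Choose $\tau(\gamma_n)\to w$, once from inside $W_i$ and once from outside. In each case $q\gamma_n^{-1}\Sigma\to y$, and the patterns $q\gamma_n^{-1}\Lambda$ are supported in a fixed locally finite set. Their subsequential limits lie over $Ky$. They contain $(q,i)$ in the first case and omit it in the second.

So the fibres with more than one point lie exactly over the image of $G\times\bigcup_i\partial W_i$. This image is null if and only if all $\partial W_i$ are. ∎

## 5. Proof of Theorem B

The "only if" statements hold for every $G$, by Lemmas 3(d) and 4(b). For the converse we must compare an abstract factor map with the geometric one from Lemma 4. We use two published theorems.

**Gleason–Yamabe** [MZ]. Every lcsc group $H$ has an open subgroup $H_0$ with compact normal subgroups $N_1\supset N_2\supset\cdots$ such that $\bigcap_m N_m=\{e\}$ and each $H_0/N_m$ is a Lie group.

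**Ratner–Shah** ([R]; [Sh, Theorem 1.3]). Let $L$ be a second countable Lie group, not necessarily connected, and let $\Theta$ be a lattice in $L$. If $U\le L$ is generated by Ad-unipotent elements, then for each $z\in L/\Theta$ there is a closed subgroup $S\supset U$ with $\overline{Uz}=Sz$.

The idea of deriving rigidity of maps from homogeneity of joinings is due to Ratner. The next lemma carries it over to internal groups that need not be Lie.

**Lemma 5.** *Let $G$ be of type (U), and let $\widetilde Y,\widetilde Y'$ come from two schemes. For every closed $G$-invariant set $J\subset\widetilde Y\times\widetilde Y'$, the projection $J\to\widetilde Y$ is open.*

*Proof.* Fix $z=(y,y')\in J$. Put $Q=\overline{G^uz}$ and $O=\overline{G^uy}$.

*Step 1: the projection $Q\to O$ is open.* Take $H_0$ and $N_m$ from Gleason–Yamabe. Since $\tau(\Gamma)$ is dense, $G\times H_0$ is transitive on $\widetilde Y$. Hence $\widetilde Y_m=N_m\backslash\widetilde Y$ is the quotient of the Lie group $L_m=G\times(H_0/N_m)$ by a uniform lattice, and $\widetilde Y=\varprojlim\widetilde Y_m$. Define $L'_l$ and $\widetilde Y'_l$ in the same way.

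Fix $l$. Let $Q^l$ be the image of $Q$ in $\widetilde Y\times\widetilde Y'_l$. Let $Q^l_m$ be its image in $\widetilde Y_m\times\widetilde Y'_l$, and let $O_m$ be the image of $O$ in $\widetilde Y_m$.

The diagonal embedding $G\to L_m\times L'_l$ preserves Ad-unipotence. By Ratner–Shah, $Q^l_m$ is a compact orbit of a closed subgroup $S_m$. So $Q_m^l\to O_m$ is an equivariant map between compact homogeneous spaces of the Lie group $S_m$. It is therefore open, and all its fibres are homeomorphic to one closed manifold. Let $d_m$ be the dimension of this manifold and $c_m$ its number of components.

For $w\in O$, let $F_m(w)\subset\widetilde Y_l'$ be the fibre of $Q_m^l$ over $N_mw$. The sets $F_m(w)$ decrease with $m$, and their intersection is the fibre of $Q^l$ over $w$. By invariance of domain, $d_{m+1}\le d_m$. In case of equality, $F_{m+1}(w)$ is a union of components of $F_m(w)$.

Hence $(d_m,c_m)$ is eventually constant. From that index on, $F_m(w)$ is independent of $m$, simultaneously for all $w$. So for large $m$,
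$$Q^l=\{(w,v)\in O\times\widetilde Y'_l:(N_mw,v)\in Q^l_m\}.$$
Thus $Q^l\to O$ is a pull-back of an open map, and is open. As $l$ varies, the preimages of open sets under the surjections $Q\to Q^l$ form a basis for $Q$. So $Q\to O$ is open.

*Step 2: from $G^u$ to $G$.* Write $G=CG^u$ with $C$ compact. Since $G^u$ is normal and $\widetilde Y$ is minimal, $CA=\widetilde Y$ for every nonempty closed $G^u$-invariant set $A$. Taking $A$ to be $G^u$-minimal shows that every $G^u$-orbit closure is minimal. Taking $A=O$ gives $CO=\widetilde Y$.

Let $y_n\to y$. It suffices to lift a subsequence to points of $J$ converging to $z$. Write $y_n=c_nw_n$ with $c_n\in C$ and $w_n\in O$. Pass to a subsequence with $c_n\to c$ and $w_n\to w$. The minimal sets $cO$ and $O$ both contain $y=cw$, so they coincide.

Thus $cw_n\to y$ within $O$. By Step 1 these points lift to $z_n\in Q$ with $z_n\to z$. The points $c_nc^{-1}z_n\in J$ lie over $y_n$ and converge to $z$. ∎

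**Proposition 6.** *Let $G$ be of type (U) and let $X$ be a compact metrisable $G$-space. Let $\pi:X\to Y$ and $\beta:X\to Y'$ be factor maps onto cut-and-project flows. If $\pi$ is almost one-to-one, then $\beta=f\circ\pi$ for a factor map $f:Y\to Y'$.*

*Proof.* Write $Y=K\backslash\widetilde Y$ and $Y'=K'\backslash\widetilde Y'$. Let $J\subset\widetilde Y\times\widetilde Y'$ be the preimage of $(\pi,\beta)(X)$. Suppose $(y,v_1),(y,v_2)\in J$.

By minimality of $\widetilde Y$, there are $y_n\to y$ such that each $\pi^{-1}(Ky_n)$ is a singleton. By Lemma 5, for $j=1,2$ there are points $(y_n,v_{j,n})\in J$ converging to $(y,v_j)$. The choice of $y_n$ forces $K'v_{1,n}=K'v_{2,n}$, so $K'v_1=K'v_2$. Thus $\beta$ is constant on the fibres of the quotient map $\pi$. ∎

**Lemma 7.** *Let $G$ have finitely many components, and let $b$ be a point of a cut-and-project flow $Y$ with a compatible metric. Suppose $\varepsilon_n\to e$ in $G$ and*
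$$\sup_{g\in G}\operatorname{dist}(g\varepsilon_nb,gb)\to0.$$
*Then $g\varepsilon_ng^{-1}\to e$ uniformly in $g\in G$.*

*Proof.* Suppose $a\in G$ fixes $K(g,h)\Sigma$. Then $(g^{-1}ag,h^{-1}kh)\in\Sigma$ for some $k\in K$. We can take $(g,h)$ in a fixed compact set. For $a$ in a fixed compact neighbourhood of $e$, only finitely many elements of $\Sigma$ then occur. Consequently, no $a\ne e$ sufficiently close to $e$ fixes a point of $Y$.

Let $V$ be a sufficiently small compact neighbourhood of $e$. By compactness there is $\delta>0$ such that every element of $\partial V$ moves every point of $Y$ by at least $\delta$. For large $n$ and all $g$, the element $g\varepsilon_ng^{-1}$ moves $gb$ by less than $\delta$, so it avoids $\partial V$.

Choose representatives $g_1,\dots,g_r$ of the components of $G$. For large $n$, each $g_j\varepsilon_ng_j^{-1}$ lies in the interior of $V$. By connectedness, the whole conjugacy class of $\varepsilon_n$ then lies in $V$. ∎

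### Proof of part 1

Put $X=X(\Lambda)$. Let $\pi:X\to K\backslash\widetilde Y$ have a singleton fibre $\{x\}$, and write $\pi(x)=Ky$. By Lemma 3(a), $x$ satisfies (M). By Theorem A and minimality, it suffices to prove (B) for $x$. As before, we may pass to subsequences.

Let $a_nx\to x'\neq\emptyset$ pointwise. Assume $a_ny\to z$, so that $\pi(x')=Kz$. Write
$$z=\varepsilon_nh_na_ny,\qquad (\varepsilon_n,h_n)\to(e,e)\text{ in }G\times H.$$
We claim that
$$a_n^{-1}\varepsilon_na_n\to e.\tag{4}$$
Granting (4), we have $a_n^{-1}z=(a_n^{-1}\varepsilon_na_n)h_ny\to y$. Hence $\pi(a_n^{-1}x')\to\pi(x)$. Since this fibre is a singleton, $a_n^{-1}x'\to x$ in $X$. Lemma 3(c) then gives (B).

If $G$ is SIN, (4) is immediate. Let $G$ be of type (U). Lemma 4(a), applied to a translate of the Meyer set $\Lambda$, gives a factor map
$$\beta:X\to Y'=K'\backslash(G\times H')/\Sigma'.$$
By Proposition 6, $\beta=f\circ\pi$. Let $\tilde f:\widetilde Y\to Y'$ be the map induced by $f$. Write $\beta(x)=K'p$ and $b=\beta(x')$.

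Pick $q\in P(x')$. For large $n$ we have $q\in P(a_nx)$. By the description of $\beta$, this gives $a_np=(q,w_n)\Sigma'$ with $w_n$ in a fixed compact set. Assume $w_n\to w$, and put $h_n'=ww_n^{-1}$, so that $h_n'\to e$. By continuity of $\beta$,
$$b=K'(q,w)\Sigma'=K'h_n'a_np.$$
For every $g\in G$ we now have
$$g\varepsilon_n^{-1}b=\tilde f(h_n\,ga_ny),\qquad \tilde f(ga_ny)=K'ga_np,\qquad gb=K'h_n'\,ga_np.$$
The maps $h_n$ and $h_n'$ tend uniformly to the identity on the compact spaces $\widetilde Y$ and $\widetilde Y'$. By uniform continuity,
$$\sup_{g\in G}\operatorname{dist}(g\varepsilon_n^{-1}b,gb)\to0.$$
Lemma 7, applied to $\varepsilon_n^{-1}$, gives (4).

### Proof of part 2

Suppose $\pi$ is a.e. one-to-one. By part 1, $X$ is the hull of a generic model set. Let $\beta$ be its almost one-to-one parametrisation from Lemma 4(b). Applying Proposition 6 in both directions gives $\beta=f\circ\pi$ with $f$ a conjugacy. By unique ergodicity, $f$ preserves the invariant measures. So $\beta$ is a.e. one-to-one, and Lemma 4(b) shows that the windows have null boundaries. ∎

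## 6. The counterexample in Sol

We construct two actions of a lattice, only one of them almost automorphic, that induce the same $G$-space. The conjugacy is analogous to the shape conjugacies of [KS]. Related phenomena occur in isometric orbit equivalence [J].

### The group and the sets

The matrix $A=\begin{pmatrix}5&2\\2&1\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z)$ has eigenvalues $3\pm2\sqrt2$ and is the identity modulo $2$. Realise $G=\mathrm{Sol}$ as $\mathbb R^2\times\mathbb R$ with
$$(v,t)(v',t')=(v+A^{-t}v',\,t+t').$$
Then $\Gamma=\mathbb Z^2\times\mathbb Z$ is a uniform lattice. It is generated by $\mathbb Z^2$ and $\alpha=(0,-1)$, and $\alpha v\alpha^{-1}=Av$ for $v\in\mathbb R^2$.

Let $T\subset(\mathbb Z/2)^{\mathbb Z}$ be the Thue–Morse subshift, generated by the substitution $\theta:0\mapsto01,\ 1\mapsto10$. Let $\sigma$ be the left shift. Recall that $T$ is minimal, is invariant under $u\mapsto u+1$, and contains neither $000$ nor $111$.

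Put $(\partial u)(n)=u(n)+u(n+1)$, and let $S=\partial T$ be the period-doubling subshift. It is minimal, and its elements have no two consecutive zeros. The map $u\mapsto(\partial u,u(0))$ identifies $T$ with $\Omega=S\times\mathbb Z/2$. For $(d,j)\in\Omega$ corresponding to $u$, define
$$\Lambda^0(d,j)=\{(v,n)\in\Gamma: v_1\equiv j \bmod 2,\ d(n)=1\},$$
$$\Lambda^1(d,j)=\{(v,n)\in\Gamma: v_1\equiv u(n)\bmod 2\}.$$
These are relatively dense subsets of $\Gamma$, hence Meyer sets. Both maps $\Lambda^k$ are continuous and injective on $\Omega$. For $v\in\mathbb Z^2$,
$$\begin{aligned}
v\,\Lambda^k(d,j)&=\Lambda^k(d,j+v_1),\\
\alpha\,\Lambda^0(d,j)&=\Lambda^0(\sigma d,j),\\
\alpha\,\Lambda^1(d,j)&=\Lambda^1(\sigma d,j+d(0)).
\end{aligned}\tag{5}$$
So $\Gamma$ acts minimally on each $\Lambda^k(\Omega)$. Hence $X_k=G\Lambda^k(\Omega)$ is compact and minimal, and it is the hull of each of its elements.

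If $g\Lambda^k(\omega)=g'\Lambda^k(\omega')$, then $g^{-1}g'\in\Gamma$. So $X_k$ is the induced space $G\times_\Gamma\Lambda^k(\Omega)$. In particular, a continuous $\Gamma$-map from $\Lambda^k(\Omega)$ to a $G$-space extends uniquely to a continuous $G$-map on $X_k$.

### The hulls are conjugate

Put $c(d)=(d(0),0)\in\mathbb Z^2$, reading $d(0)$ as $0$ or $1$. Write $c=c^++c^-$ along the expanding and contracting eigenlines of $A$. The series
$$s(d)=\sum_{n\ge0}A^{-n-1}c^+(\sigma^nd)-\sum_{n\ge1}A^{n-1}c^-(\sigma^{-n}d)$$
converges uniformly. It defines a continuous map $s:S\to\mathbb R^2$ with
$$As(d)=s(\sigma d)+c(d).$$
By (5), translation by $\pm c(d)$ adds $d(0)$ to $j$. Therefore
$$\alpha\cdot s(d)\Lambda^1(d,j)=\big(s(\sigma d)+c(d)\big)\Lambda^1(\sigma d,j+d(0))=s(\sigma d)\Lambda^1(\sigma d,j),$$
$$\alpha\cdot(-s(d))\Lambda^0(d,j)=\big(-s(\sigma d)-c(d)\big)\Lambda^0(\sigma d,j)=(-s(\sigma d))\Lambda^0(\sigma d,j+d(0)).$$
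Thus the maps
$$\Lambda^0(d,j)\mapsto s(d)\Lambda^1(d,j),\qquad \Lambda^1(d,j)\mapsto(-s(d))\Lambda^0(d,j)$$
commute with $\alpha$. They commute with $\mathbb Z^2$ because $\mathbb R^2$ is abelian. They therefore extend to mutually inverse continuous $G$-maps between $X_0$ and $X_1$.

### $X_0$ contains a generic regular model set

Let $\nu_2$ be the $2$-adic valuation. The parities of the binary digit sums of $n$ and $n+1$ differ exactly when $\nu_2(n+1)$ is even. Fix $\xi\in\mathbb Z_2\setminus\mathbb Z$. Shifting along integers $m_k\to\infty$ with $m_k+1\to\xi$ in $\mathbb Z_2$, we see that $S$ contains the sequence $d_\xi$ given by
$$d_\xi(n)=1\iff\nu_2(n+\xi)\text{ is even}.$$

Take the compact group $H=\mathbb Z/2\times\mathbb Z_2$ and the homomorphism $\tau(v,n)=(v_1\bmod2,\,n)$. They form a scheme, and $\Lambda^0(d_\xi,0)=\tau^{-1}(W)$ for
$$W=\{0\}\times\big(\{z\ne-\xi:\nu_2(z+\xi)\text{ is even}\}\cup\{-\xi\}\big).$$
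This compact set is the closure of its interior. Its boundary is the single point $(0,-\xi)$, which is not in $\tau(\Gamma)$. So $\Lambda^0(d_\xi,0)$ is a generic regular model set.

### No element of $X_1$ satisfies (B)

Suppose one does. After translation it has the form $\Lambda^1(d,j)$. Applying (B) to powers of $\alpha$ shows that the corresponding $u\in T$ is an almost automorphic point for $\sigma$. By Lemma 1, $u$ has a neighbourhood $V$ in $T$ with
$$\mathrm{St}(V)\subset\{w:w(0)=u(0)\}.$$

Every finite word of $u$ occurs in some $\theta^k(0)$. So there are $k$ and an interval $L\ni0$ of $2^k$ integers such that $V$ contains every $w\in T$ with $w|_L=\theta^k(0)$.

Both $\theta^k(00)$ and $\theta^k(01)$ occur in $T$. Hence $\sigma^{2^k}V$ contains a point $w$ with $w|_L=\theta^k(0)$ and a point $w'$ with $w'|_L=\theta^k(1)$. Since $w\in V$, both lie in $\mathrm{St}(V)$. But $\theta^k(0)$ and $\theta^k(1)$ differ in every position, so $w(0)\neq w'(0)$. This is a contradiction.

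By Theorem A, no element of $X_1$ is a repetitive model set. This proves Theorem C. ∎

### Proof of Corollary D

A non-unimodular group has no schemes, hence no Meyer sets. The simply connected unimodular Lie groups of dimension at most three are $\mathbb R^d$ for $d\le3$, the Heisenberg group, $\mathrm{SU}(2)$, $\widetilde{\mathrm{SL}}_2(\mathbb R)$, $\widetilde E(2)=\mathbb C\rtimes\mathbb R$, and $\mathrm{Sol}$ (see [Mi]).

In $\widetilde E(2)$, the cocompact subgroup $\mathbb C\times2\pi\mathbb Z$ consists of Ad-unipotent elements. The remaining groups other than $\mathrm{Sol}$ are nilpotent or semisimple. So all but $\mathrm{Sol}$ are of type (U), and Theorems B and C give the result. ∎
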